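\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Boundary Critical Phenomena in Luttinger Liquids beyond the SU(3) Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric barrier in a spin-isotropic Luttinger liquid has a non-trivial critical point. It has been solved only at Luttinger parameter $K=1/3$, where the bulk is equivalent to an SU(3) ``spin'' chain. We solve it at $K=1/5$ by a mapping onto the ten-channel Kondo model, obtaining the boundary state, the finite-size spectrum, the exponents and the conductance $(3-\sqrt3)e^2/5h$. This value of $K$ also describes a point contact in the $\nu=2/5$ quantum Hall state. For any number of bosons we show that the models admitting such a mapping are classified by $ADE$ Dynkin diagrams, and we solve all of them. Without magnetic flux they are the series found by Yi and Kane and three others, corresponding to $\nu=1/3$, $2/5$ and $3/7$. The last two are new.
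\end{abstract}
\maketitle

\section{Introduction}

At low energies a scatterer in a one-dimensional conductor acts as a conformally invariant boundary condition (b.c.) on a set of free bosons. For electrons with spin, Kane and Fisher \cite{KF} and Furusaki and Nagaosa \cite{FN} found that Dirichlet (D) and Neumann (N) b.c.'s do not exhaust the phase diagram. There are also critical points where the conductance is a universal fraction of that of the clean wire. Yi and Kane \cite{YK} solved one of them by identifying quantum Brownian motion on a regular honeycomb lattice, at one value of the friction, with the three-channel Kondo model. Affleck, Oshikawa and Saleur constructed its boundary state \cite{QBM}. They then showed \cite{AOS} that this point is the spin-isotropic Luttinger liquid at $K=1/3$, and that it has a hidden SU(3) symmetry. They left open the solution at other couplings, and the question of a general framework for several bosons.

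Away from $K=1/3$ the honeycomb lattice is distorted, and it has been treated perturbatively \cite{KF,Yi}. Hu and Kane \cite{HK} interpreted the critical point as a transition between symmetry-protected phases, and their exact results are again for $K=1/3$. Ref.~\cite{KGA} discusses the lack of a general theory. More recently, the undistorted models have been studied by Monte Carlo methods \cite{Paris}. There is also now a general correspondence between chiral subalgebras and b.c.'s \cite{GR}, but it does not say which b.c.\ a given barrier produces. As far as we know, $K=1/3$ has remained the only value at which this critical point is solved.

Here we show that neither SU(3) symmetry nor a regular lattice is needed. At $K=1/5$ the two bosons admit the conformal embedding
\begin{equation}
Z_{10}\ \text{parafermions}\times\text{Ising},\qquad 2=\tfrac32+\tfrac12 ,
\end{equation}
and the barrier flows to a b.c.\ obtained by fusion in the parafermion sector. This b.c.\ has a single relevant operator allowed by spin rotation and inversion symmetry. Its dimension $\Delta$ and the critical conductance are
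\begin{equation}
\Delta=\frac12,\qquad G^*=\frac{3-\sqrt3}{5}\,\frac{e^2}{h}\approx0.254\,\frac{e^2}{h}.
\end{equation}
The points $K=1/3$ and $K=1/5$ turn out to be the members $3A_1$ and $A_3$ of a family labelled by Dynkin diagrams.

The mapping to the Toulouse limit of a Kondo model is due to Yi and Kane, and fusion in a parafermion sector to Ref.~\cite{QBM}. High Kondo levels have been obtained from embeddings before, in particular $k=10$ for spin-3/2 conduction electrons \cite{FG,SK}, and from non-abelian Hall edges \cite{FBN}. Our contribution is to find such structures in distorted lattices and to classify them. The only dynamical input is the known infrared behaviour of the spin-1/2 multichannel Kondo model, as it is at $K=1/3$. We do not solve the problem for general $K$.

Section II reviews the case $K=1/3$, in a form that applies at any level $k$. Section III treats $K=1/5$. Section IV connects it with the $tJV$ model and with quantum Hall edges, and Sec.~V considers symmetry breaking. Section VI gives the classification and the extension to SU($n$).

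\section{$K=1/3$ Case}

Let $Q_\uparrow$ and $Q_\downarrow$ count the electrons that have passed the barrier, and put $Q_{c,s}=Q_\uparrow\pm Q_\downarrow$. The action for an inversion symmetric barrier is \cite{KF,HK}
\begin{align}
S&=\frac\pi2\int\frac{d\omega}{2\pi}|\omega|\left(\frac{|Q_c|^2}{K}+|Q_s|^2\right)+\int d\tau\,V,\nonumber\\
V&=v_e(\cos2\pi Q_\uparrow+\cos2\pi Q_\downarrow)+v_\rho\cos2\pi Q_c .\label{action}
\end{align}
In the notation of Refs.~\cite{KF,AOS}, $g_\rho=2K$ and $g_\sigma=2$. The clean wire has conductance $2Ke^2/h$.

For $0<v_e<2v_\rho$ the minima of $V$ lie at $\pm(Q_0,Q_0)$ modulo integers, with $\cos2\pi Q_0=-v_e/2v_\rho$ and $1/4<Q_0<1/2$. They form a distorted honeycomb lattice. The neighbours of $(Q_0,Q_0)$ are displaced by $(s,s)$, $(s-1,s)$ and $(s,s-1)$, where $s=1-2Q_0$. For a strong barrier the instanton expansion is generated by
\begin{equation}
H=H_0[\phi]+\sum_{i}t_i\left[S^-e^{i r_i\cdot\phi(0)}+\text{h.c.}\right],\label{hop}
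\end{equation}
\begin{equation}
r_0=\left(\frac{2s}{\sqrt K},\,0\right),\qquad r_{1,2}=\left(\frac{2s-1}{\sqrt K},\,\mp1\right).\label{vectors}
\end{equation}
The pseudospin $\vec S$ labels the two sublattices, and spin symmetry requires $t_1=t_2$. The chiral bosons $\phi=(\phi_c,\phi_s)$ are obtained by unfolding the D b.c. They are normalized so that $e^{ir\cdot\phi}$ has dimension $r^2/2$.

The parameter $s$ is the coupling of the marginal operator $S^z\partial\phi_c$. The three vectors have equal length when $s=(1+K)/4$. The hopping then has dimension $(1+K)^2/8K$, and is relevant for $K>3-2\sqrt2\approx0.17$.

Following Ref.~\cite{YK}, we add a decoupled boson $\Phi$. We write $X=(\phi,\Phi)$ and $\alpha_i=(r_i,b)$, and define
\begin{equation}
J^+=\sum_i\sqrt{c_i}\,\kappa_i\,e^{i\alpha_i\cdot X},\qquad J^-=(J^+)^\dagger,\qquad J^3=\frac ib\,\partial\Phi ,\label{currents}
\end{equation}
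where $c_i>0$ and the $\kappa_i$ are Klein factors. Suppose that these are $SU(2)_k$ currents, so that $b^2=2/k$. In every case below the $\alpha_i$ will be the simple roots of a simply laced Lie algebra, and the bosons $X$ will form its level one current algebra.

Take $t_i=\lambda\sqrt{c_i}$, with the $\kappa_i$ included in the hopping terms. The transformation $U=e^{ibS^z\Phi(0)}$ multiplies $S^-$ by $e^{ib\Phi(0)}$ and shifts $\partial\Phi$ by a delta function. Up to a constant it gives
\begin{equation}
U^\dagger(H+H_0[\Phi])U=H_0[X]+\frac2kS^zJ^3(0)+\lambda\left[S^-J^+(0)+S^+J^-(0)\right].\label{kondo}
\end{equation}
Now $H_0[X]$ is the sum of the $SU(2)_k$ Sugawara Hamiltonian and a coset Hamiltonian that commutes with the currents. Within each $SU(2)_k$ tower, Eq.~(\ref{kondo}) is therefore the $k$-channel Kondo model in its Toulouse limit.

We use the following established result. For $k\ge2$ the antiferromagnetic spin-1/2 Kondo model flows to the overscreened fixed point \cite{Bethe}, also with exchange anisotropy and in the Toulouse limit \cite{aniso,YK}. At that fixed point the tower $[j]$, together with the impurity, is replaced by
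\begin{equation}
[j]\times[\tfrac12]=[j-\tfrac12]+[j+\tfrac12],\label{fusion}
\end{equation}
where spins outside $0\le j\le k/2$ are omitted \cite{AL}. We call the resulting b.c.\ Y.

To find the spectrum, consider a finite interval with a D b.c.\ at the far end. The states of $X$ form the vacuum tower of the level one algebra, with charges in the root lattice $\bigoplus_i\mathbf Z\alpha_i$. Decompose this tower into $SU(2)_k$ towers $[j]$ with branching functions $B_j(q)$.

The part of $[j]$ with $J^3=m$ has character $\chi_{j,m}\,q^{m^2/k}/\eta$. Here $\chi_{j,m}$ is a $Z_k$ parafermion character \cite{GQ}, of dimension $j(j+1)/(k+2)-m^2/k$ for $|m|\le j$. The remaining factor belongs to $\Phi$ and must be discarded.

The charges with $J^3=0$ form the lattice $\Lambda$ spanned by the $r_i-r_j$, which is one sublattice of the honeycomb. The whole honeycomb is the sector $J^3+S^z=1/2$. Applying Eq.~(\ref{fusion}) at neither end, one end or both ends gives
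\begin{align}
Z_{DD}&=\sum_jB_j\,\chi_{j,0},\nonumber\\
Z_{DY}&=\sum_{j,j'}B_j\,N_{j,1/2}^{j'}\,\chi_{j',1/2},\nonumber\\
Z_{YY}&=\sum_{j,j',j''}B_j\,N_{j,1/2}^{j'}N_{j',1/2}^{j''}\,\chi_{j'',0},\label{Z}
\end{align}
where $N$ denotes the fusion coefficients.

These spectra come from a boundary state of the bosons $\phi$ alone. The chiral algebra generated by $\partial\phi$ and $e^{iv\cdot\phi}$, $v\in\Lambda$, is the commutant of $\Phi$ in the level one algebra. It therefore contains the parafermion algebra. Its characters decompose as $\sum_aB^\mu_a\chi_a$ with $a=(j,m)$, and $Z_{DD}$ is the vacuum character $\mu=0$.

Let $\Pi_a$ project the left-movers onto the parafermion tower $a$, and let $\sigma=(\frac12,\frac12)$. Define
\begin{equation}
|Y\rangle=\sum_a\ell_a\Pi_a|D\rangle,\qquad
\ell_{(j,m)}=\frac{S_{\sigma a}}{S_{0a}}=2\cos\frac{(2j+1)\pi}{k+2}\;e^{2\pi im/k}.\label{state}
\end{equation}
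The $\Pi_a$ commute with the Virasoro generators, so this state is conformally invariant. Under the modular transformation $q\to\tilde q$ the branching functions transform with $S_{\mu\mu'}S^*_{aa'}$ \cite{CFT}. Verlinde's formula and the unitarity of $S$ then give
\begin{equation}
\sum_{a,a'}N_{\sigma a}^{a'}B_a^0(q)\chi_{a'}(q)=\sum_{\mu,a}S_{0\mu}\,\ell_a\,B_a^\mu(\tilde q)\chi_a(\tilde q).
\end{equation}
The left side is $Z_{DY}$ and the right side is the cylinder amplitude between $|D\rangle$ and $|Y\rangle$. The same calculation with $|\ell_a|^2$ gives $Z_{YY}$. Cardy's conditions \cite{Cardy} thus hold, and the ratio of ground state degeneracies is
\begin{equation}
g_Y/g_D=\ell_0=2\cos\theta,\qquad\theta\equiv\frac{\pi}{k+2}.\label{g}
\end{equation}

To obtain the conductance we need the spin of the current $u\cdot\partial\phi$. This current has $J^3=0$ and is orthogonal to the $\vec J$, so it lies in an $SU(2)_k$ primary multiplet. The Casimir operator acts on it as $J^-_0J^+_0$. Two commutators show that this is the map $u\mapsto\sum_ic_i\alpha_i(\alpha_i\cdot u)$. Since $J^3\propto\partial\Phi$ implies $\sum_ic_ir_i=0$, it reduces to the matrix
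\begin{equation}
M=\sum_ic_i\,r_ir_i^T.\label{M}
\end{equation}
An eigenvector with eigenvalue $e(e+1)$ has spin $e$, and its current lies in the parafermion tower $(e,0)$.

By Eq.~(\ref{state}), the correlation between the incoming and outgoing parts of this current is $R=\ell_{(e,0)}/\ell_0$ times its value at D. The mobility is the conductance divided by that of the clean wire. It equals $(1-R)/2$, vanishing at D and reaching 1 at N \cite{QBM}. Hence
\begin{equation}
\mu_e=\frac12\left[1-\frac{\cos(2e+1)\theta}{\cos\theta}\right]=\frac{\sin e\theta\,\sin(e+1)\theta}{\cos\theta}.\label{mu}
\end{equation}

The relevant operators follow just as directly. No root has $J^3=0$, so the only states in $Z_{DD}$ of dimension below 2 are the vacuum and the currents $\partial\phi$. Double fusion changes $j$ by at most one. Lowering $j$ reduces the dimension by $2j/(k+2)$, which is less than 1. Only the vacuum and the currents can therefore produce relevant operators, and their dimensions are
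\begin{equation}
\Delta_0=\frac2{k+2},\qquad\Delta_e=1-\frac{2e}{k+2}\quad\text{for each eigenvector of }M.\label{dims}
\end{equation}

At $K=1/3$, $s=1/3$ and $b^2=2/3$, the three $\alpha_i$ are orthogonal. Taking $c_i=\kappa_i=1$ gives $k=3$, and the parafermion theory is the Potts model. Both eigenvalues of $M$ equal 2, so $e=1$ twice. We recover the mobility $2\sin^2(\pi/5)$ and the dimensions $2/5$ and $3/5$ of the ``mixed'' fixed point \cite{YK,AOS}.

\section{$K=1/5$ Case}

For general $K$, choose $s=(1+K)/4$ and fix $b$ by $\alpha_i^2=2$. Equation (\ref{vectors}) gives
\begin{equation}
\alpha_1\cdot\alpha_2=0,\qquad\alpha_0\cdot\alpha_1=\alpha_0\cdot\alpha_2=\frac12\left(3-\frac1K\right).
\end{equation}
The second product vanishes at $K=1/3$. It is again an integer at $K=1/5$, where $s=3/10$ and
\begin{equation}
\alpha_0=\frac{(3,\,0,\,1)}{\sqrt5},\qquad\alpha_{1,2}=\frac{(-2,\,\mp\sqrt5,\,1)}{\sqrt5}.
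\end{equation}
These are the simple roots of SU(4), with $\alpha_0$ the middle node. Take
\begin{equation}
J^+=2\kappa_0e^{i\alpha_0\cdot X}+\sqrt3\,\kappa\left(e^{i\alpha_1\cdot X}+e^{i\alpha_2\cdot X}\right),\qquad J^3=i\sqrt5\,\partial\Phi,
\end{equation}
where $\kappa_0$ and $\kappa$ anticommute.

In $J^+(z)J^+(w)$ the only possible poles come from $\alpha_0\cdot\alpha_{1,2}=-1$. Their residues are proportional to $\{\kappa_0,\kappa\}=0$. In $J^+(z)J^-(w)$ the cross terms are regular. The diagonal terms give
\begin{equation}
J^+(z)J^-(w)\sim\frac{4+3+3}{(z-w)^2}+\frac{i(4\alpha_0+3\alpha_1+3\alpha_2)\cdot\partial X}{z-w}
=\frac{10}{(z-w)^2}+\frac{2J^3(w)}{z-w}.
\end{equation}
Each term of $J^+$ has $J^3$ charge 1, and $J^3(z)J^3(w)\sim5/(z-w)^2$. This is the $SU(2)_{10}$ algebra.

The barrier problem has no Klein factors, so we must check that they have no effect. A unitary transformation acting on one pseudospin state replaces $S^-$ by $S^-\kappa^\dagger$. This removes $\kappa$ from the $t_1$ and $t_2$ terms and leaves $\kappa^\dagger\kappa_0$ in the $t_0$ term. That operator commutes with the transformed Hamiltonian, so it may be replaced by a phase. The phase is absorbed by a shift of $\phi_c$ and a rotation about $S^z$. We conclude that the model (\ref{hop}) with
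\begin{equation}
K=\frac15,\qquad s=\frac3{10},\qquad\frac{t_0}{t_1}=\frac{t_0}{t_2}=\frac2{\sqrt3}\label{line}
\end{equation}
is the Toulouse limit of the ten-channel Kondo model.

The currents are invariant under $\alpha_1\leftrightarrow\alpha_2$. They therefore lie in the $SO(5)_1$ subalgebra of $SU(4)_1=SO(6)_1$, whose commutant is an Ising model. The embedding $SU(2)_{10}\subset SO(5)_1$ is conformal, with $c=5/2$. The vacuum tower of $SO(5)_1$ branches to $[0]+[3]$ and the vector tower to $[2]+[5]$ \cite{CFT}. Thus $B_0=B_3=\chi^I_1$ and $B_2=B_5=\chi^I_\epsilon$, the Ising characters of dimension 0 and $1/2$.

Write $\chi_j$ for $\chi_{j,0}$ or $\chi_{j,1/2}$, according as $j$ is an integer or a half-integer. Equation (\ref{Z}) becomes
\begin{align}
Z_{DD}&=(\chi_0+\chi_3)\chi_1^I+(\chi_2+\chi_5)\chi^I_\epsilon,\nonumber\\
Z_{DY}&=(\chi_{1/2}+\chi_{5/2}+\chi_{7/2})\chi_1^I+(\chi_{3/2}+\chi_{5/2}+\chi_{9/2})\chi^I_\epsilon,\nonumber\\
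Z_{YY}&=(\chi_0+\chi_1+\chi_2+2\chi_3+\chi_4)\chi_1^I+(\chi_1+2\chi_2+\chi_3+\chi_4+\chi_5)\chi^I_\epsilon.\label{Z10}
\end{align}
The first line must equal the free boson sum $\eta^{-2}\sum_{n,n'}q^{3n^2+4nn'+3n'^2}$. Both expressions begin $q^{-1/12}(1+2q+7q^2+18q^3+\dots)$.

The matrix $M$ is diagonal in the charge and spin directions:
\begin{equation}
M_{cc}=4\cdot\tfrac95+6\cdot\tfrac45=3\cdot4,\qquad M_{ss}=6=2\cdot3 .
\end{equation}
The charge current thus has spin 3 under $SU(2)_{10}$, and the spin current has spin 2. Equations (\ref{g}) and (\ref{mu}), with $\theta=\pi/12$, give
\begin{equation}
\mu_c=\frac{3-\sqrt3}2,\qquad\mu_s=\frac{\sqrt3-1}2,\qquad\frac{g_Y}{g_D}=\frac{1+\sqrt3}{\sqrt2}.
\end{equation}
The conductance $G^*=2K\mu_c\,e^2/h$ is the value announced in Sec.~I. In contrast to $K=1/3$, charge and spin have different mobilities.

It remains to show that Y is a critical point reached by tuning one parameter. The operators conserving charge and $z$-component of spin are counted by
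\begin{equation}
q^{1/12}Z_{YY}=1+q^{1/6}+q^{1/2}+q^{2/3}+4q+2q^{7/6}+\dots
\end{equation}
The two bosons of the wire that decouple from the barrier add only total derivatives or forward scattering at dimension 1, and nothing below it.

Spin reversal, $\phi_s\to-\phi_s$, commutes with the currents and changes the sign of the Ising field $\epsilon$. It forbids the operator of dimension $2/3$, which comes from $\chi_1\chi^I_\epsilon$.

Inversion $I$ sends $X\to-X$ and exchanges the sublattices. On $\vec J$ and $\vec S$ it acts like the rotation $\mathcal R$ by $\pi$ about the first axis. Hence $I\mathcal R^{-1}$ commutes with both and is unaffected by fusion. On an $m=0$ state of spin $j$ we have $\mathcal R=(-1)^j$, while $I=-1$ on every current $\partial\phi$. A primary of spin $j$ obtained by fusion from a current of spin $e$ therefore has $I=(-1)^{e+1+j}$. One obtained from the vacuum has $I=(-1)^j$. The resulting assignments are:
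\begin{center}
\begin{tabular}{c|c|c|c}
dimension&origin&inversion&spin reversal\\\hline
$1/6$&$0\to1$&$-$&$+$\\
$1/2$&$3\to2$&$+$&$+$\\
$2/3$&$2\to1$&$+$&$-$\\
$1$ (twice)&$3\to3$&$-$&$+$\\
$1$ (twice)&$2\to2$&$-$&$-$
\end{tabular}
\end{center}
A symmetric barrier thus allows exactly one relevant operator in $Z_{YY}$, of dimension $1/2$, and no marginal one. The leading irrelevant operator is the usual Kondo one, of dimension $7/6$. The trajectory (\ref{line}) consequently lies on a critical surface of codimension one, governed by Y.

In the phase diagram of Refs.~\cite{KF,HK}, such a surface separates the complete insulator, favoured by $t_0$, from the charge insulator with perfect spin transmission, favoured by $t_1$. We take the identity of these neighbouring phases from that work. We also take from it that the same fixed point governs the transition for weak barriers.

This picture agrees with the decrease of $g$ under renormalization \cite{gthm}. In units of $g_D$, the clean wire has $g=\sqrt5$ and the two degenerate sublattices have $g=2$. The critical point has $g\approx1.932$, and the two stable phases have $g=\sqrt2$ and $1$.

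\section{Connection with $tJV$ model and quantum Hall edges}

Ref.~\cite{AOS} realizes $K=1/3$ in the $tJV$ model, with $J=2t$, $V=3t/2$ and density $2/3$. The same model contains $K=1/5$. As $J\to0^+$ its charges move as spinless fermions with nearest neighbour repulsion, and $K$ is half of their Luttinger parameter. For $V\to\infty$ and density $\rho<1/2$ this gives $K=(1-\rho)^2/2$ \cite{Schulz}, which equals $1/5$ at $\rho\approx0.37$. Since $K$ varies continuously, the value $1/5$ is also attained at small positive $J$ and large finite $V$. A reflection symmetric impurity in such a chain is described by Eq.~(\ref{action}), up to logarithmic corrections from bulk backscattering.

On a quantum Hall edge no bulk parameter has to be adjusted. The edge at $\nu=n/(2n+1)$ has $n$ co-propagating modes, with topological matrix $\mathcal K_{ab}=\delta_{ab}+2$ \cite{Wen}. If the two edges interact only at a point contact, its action is
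\begin{equation}
S=\pi\int\frac{d\omega}{2\pi}|\omega|\sum_{a,b}Q_a^*\mathcal K_{ab}Q_b+\int d\tau\,V(Q),\label{hall}
\end{equation}
with $V$ of unit period in each $Q_a$. For $n=2$ the quadratic form is $(5|Q_c|^2+|Q_s|^2)/2$. This is Eq.~(\ref{action}) at $K=1/5$.

A contact in the $\nu=2/5$ state, tuned to Y, therefore has the universal conductance $(3-\sqrt3)e^2/5h$. In the spin-singlet $(3,3,2)$ state, with a symmetric contact and negligible Zeeman energy, one parameter must be tuned. In the polarized state the SU(2) symmetry of the edge is not microscopic, and the perturbations of the next section must be tuned away as well.

\section{Symmetry breaking}

An asymmetry $\delta'$ of the barrier splits the two sublattices. It acts like a magnetic field on the Kondo impurity and generates the operator of dimension $1/6$. A Zeeman field $h_Z$ at the barrier makes $t_1\ne t_2$ and generates the operator of dimension $2/3$. If $\delta$ is the symmetric distance from the critical surface, the conductance near Y has the scaling form
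\begin{equation}
G=\frac{e^2}{h}\,F\!\left(\frac{\delta}{T^{1/2}},\,\frac{\delta'}{T^{5/6}},\,\frac{h_Z}{T^{1/3}}\right),\qquad F(0,0,0)=\frac{3-\sqrt3}{5}.
\end{equation}
At $K=1/3$ the three exponents are $2/5$, $3/5$ and $2/5$. The exponents for $\delta$ and $h_Z$ coincide there because of the SU(3) symmetry, and they separate at $K=1/5$.

At $K=1/3$ that symmetry also keeps the system on the critical surface \cite{AOS}. At $K=1/5$ the current algebra does the same for the couplings (\ref{line}). The perturbation in Eq.~(\ref{kondo}) involves only the impurity spin and the vacuum tower of $SU(2)_{10}$. The operator of dimension $1/2$ descends from the tower $[3]$, so it is never generated.

\section{Extension to $ADE$ diagrams and to SU($n$)}

Consider Eq.~(\ref{hop}) with $N\ge2$ hopping vectors that form a non-degenerate simplex in $N-1$ dimensions. A common shift of the $r_i$ only changes the couplings $S^z\partial\phi$. The bulk theory is thus specified by the edge lengths $|r_i-r_j|$. We now show the following.

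\emph{The operators (\ref{currents}) can form an $SU(2)_k$ algebra if and only if every $|r_i-r_j|^2$ equals 4 or 6 and the edges of squared length 6 form a disjoint union of $ADE$ Dynkin diagrams. If $A$ is the Cartan matrix of this union, then}
\begin{equation}
c_i=2\sum_j(A^{-1})_{ij},\qquad k=\sum_ic_i,\qquad\kappa_i\kappa_j=(-1)^{A_{ij}}\kappa_j\kappa_i .\label{ADE}
\end{equation}

Suppose first that the algebra holds. Since $J^+$ has dimension one, $\alpha_i^2=2$. The $\alpha_i$ are linearly independent, because the simplex is non-degenerate and $b\ne0$.

For $i\neq j$, the $(i,j)$ term of $J^+(z)J^-(w)$ behaves as $(z-w)^{-\alpha_i\cdot\alpha_j}$ and carries charge $\alpha_i-\alpha_j$. These charges are distinct and non-zero, so the terms cannot cancel. The product must be single valued and its poles must be neutral. Hence $\alpha_i\cdot\alpha_j$ is a non-positive integer.

The Gram matrix $A_{ij}=\alpha_i\cdot\alpha_j$ is positive definite, so it is a Cartan matrix of type $ADE$. It follows that $|r_i-r_j|^2=4-2A_{ij}$ is 4 or 6, as stated. Symmetry of $J^+(z)J^+(w)$ under $z\leftrightarrow w$ fixes the algebra of the $\kappa_i$. The neutral poles of $J^+J^-$ give $k=\sum_ic_i$ and $2J^3=i\sum_ic_i\alpha_i\cdot\partial X$. Finally, $J^+$ has unit charge only if $\sum_jA_{ij}c_j=2$. This proves Eq.~(\ref{ADE}).

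Conversely, given a Cartan matrix, the $c_i$ of Eq.~(\ref{ADE}) are positive. Choose the $\Phi$ axis along $\sum_ic_i\alpha_i$. All simple roots then have the same component $b=\sqrt{2/k}$ along it. Their projections $r_i$ form the required simplex, and the operator products close just as in Sec.~III. This completes the proof.

The same geometry underlies the labelling of holes in the Leech lattice by Dynkin diagrams \cite{CS}. The SU(2) we have obtained is the principal subalgebra. By Kostant's theorem \cite{Kostant}, the spins $e$ of the currents $\partial\phi$ are the exponents of the Lie algebra, with one exponent 1 removed for $J^3$ itself. Equations (\ref{Z})--(\ref{dims}) then solve the fixed point for every diagram. The models of Yi and Kane are the diagrams $NA_1$, which have no links.

In general the Klein factors describe a magnetic flux. Hopping around the hexagon formed from the directions $i$, $j$, $l$ produces the factor
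\begin{equation}
\kappa_i\kappa_j^\dagger\kappa_l\kappa_i^\dagger\kappa_j\kappa_l^\dagger=(-1)^{A_{ij}+A_{jl}+A_{li}}.
\end{equation}
This is also the group commutator of $\kappa_l^\dagger\kappa_i$ and $\kappa_l^\dagger\kappa_j$. The argument of Sec.~III therefore removes the Klein factors precisely when every three nodes span an even number of links.

Suppose this holds and that $i$ and $j$ are linked. Every other node is then linked to exactly one of them. If $l$ were linked to $i$ and $m$ to $j$, the triple $(i,l,m)$ would force a link between $l$ and $m$. That would close a square, which no Dynkin diagram contains. The diagram must therefore be a star, and every star satisfies the condition. \emph{The flux-free models are thus $NA_1$, $A_2$, $A_3$ and $D_4$.}

A star with $n$ legs has a simple realization. In Eq.~(\ref{hall}) a hop $\delta Q$ has $r^2=2\,\delta Q\cdot\mathcal K\,\delta Q$. Take $\delta Q_0=s(1,\dots,1)$, and let $\delta Q_a$ be $\delta Q_0$ with its $a$th entry reduced by 1. Then $|r_0-r_a|^2=6$ and $|r_a-r_b|^2=4$. The stars $A_2$, $A_3$ and $D_4$ are therefore the point contacts at $\nu=1/3$, $2/5$ and $3/7$. Equivalently, they are SU($n$) symmetric wires with $K=1/(2n+1)$. The table lists them with the other two-boson cases.
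\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
diagram&bosons&flux&$k$&$e$&$\Delta_0$&$\Delta_e$&$\mu_e$\\\hline
$A_2$&1&0&4&2&$1/3$&$1/3$&1\\
$3A_1$&2&0&3&1,\,1&$2/5$&$3/5,\ 3/5$&0.691,\ 0.691\\
$A_2+A_1$&2&$\pi$&5&1,\,2&$2/7$&$5/7,\ 3/7$&0.377,\ 0.846\\
$A_3$&2&0&10&2,\,3&$1/6$&$2/3,\ 1/2$&0.366,\ 0.634\\
$D_4$&3&0&28&3,\,3,\,5&$1/15$&$4/5,\ 4/5,\ 2/3$&0.126,\ 0.126,\ 0.296
\end{tabular}
\end{center}

The first row tests the method on a diagram with a link, where the answer is known independently. A spinless wire with $K=1/3$ on resonance flows to perfect transmission \cite{KF}. Our formulas give $\mu=1$ and $g_Y/g_D=\sqrt3$, which are the N values. The vacuum tower of $SU(3)_1$ branches to $[0]+[2]$ of $SU(2)_4$. The $Z_4$ characters obey $\chi_0+\chi_2=\eta^{-1}\sum_pq^{3p^2}$ and $\chi_1=\eta^{-1}\sum_pq^{3(p+1/3)^2}$. Hence
\begin{equation}
Z_{YY}=\chi_0+2\chi_1+\chi_2=\eta^{-1}\sum_pq^{p^2/3},
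\end{equation}
which is the complete N spectrum.

The last row is a further new solution, with $c_0=10$ and $c_a=6$. The two currents with $e=3$ are the neutral modes, and the charge mode has $e=5$. The critical conductance at $\nu=3/7$ is therefore
\begin{equation}
G^*=\frac{3\sin(\pi/5)}{14\cos(\pi/30)}\,\frac{e^2}{h}\approx0.127\,\frac{e^2}{h}.
\end{equation}
By the argument of Sec.~III, SU(3) and inversion symmetry leave one relevant operator, of dimension $2/3$. At $\nu=4/9$ the star is the affine $D_4$ diagram, the hopping is marginal, and the series ends.

The diagram $A_2+A_1$ describes a resonant level coupled to three edges with $1/\nu_i=3,3,1$. Electron tunneling gives $|r_i-r_j|^2=1/\nu_i+1/\nu_j$, which equals 6, 4 and 4. Fermi statistics supplies the flux $\pi$ \cite{Nayak}. With the capacitive couplings tuned to the Toulouse limit and $t_1=t_2=\sqrt2\,t_3$, this junction flows to the five-channel Kondo fixed point.

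For two bosons, the three triangles in the table are the only ones to which this method applies. In particular, $K=1/3$ and $K=1/5$ are the only such points on the spin-isotropic line. A solution at other values of $K$ will need a different idea.

\end{document}
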